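\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A sharp threshold for the Manickam--Mikl\'os--Singhi property of designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hypergraph has the Manickam--Mikl\'os--Singhi (MMS) property if no weighting of its vertices with nonnegative sum leaves fewer nonnegative edges than the minimum degree. The recently proved MMS conjecture says that the complete $k$-uniform hypergraph on $n\ge 4k$ vertices has this property, and Huang and Sudakov showed that every $2$-design with $n>10k^3$ has it. We determine how much regularity is needed in the whole range $n\ge 4k$. For $\tau=n-\sqrt{n^2-4k^2}$, every $t$-design with $t\ge \tau+C\sqrt\tau+3$ has the MMS property, while for $t\le\tau-15\sqrt\tau$ some $t$-design does not (designs may have repeated edges). In particular, the number of vertices which forces the property has order $k^2/t$ for all $4\le t\le k$. For the remaining strength $t=3$ we show that its order is $k^{11/5}$. We also show that, for weights on pairs, strength $3$ is insufficient however large $n$ is.
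\end{abstract}

\section{Introduction}

Suppose that the vertices of a $k$-uniform hypergraph $H$ carry real weights with nonnegative sum, and call an edge \emph{nonnegative} if its total weight is nonnegative. How few such edges can there be? If one vertex has positive weight and the others share the opposite weight equally, then the nonnegative edges form a \emph{star}, that is, they are all the edges through one vertex. One would like to know when nothing does better than a star.

\begin{definition}
A hypergraph $H$ has the \emph{MMS property} if every weighting of its vertices with nonnegative sum has at least $\delta(H)$ nonnegative edges, where $\delta(H)$ is the minimum degree.
\end{definition}

The name comes from a conjecture of Manickam, Mikl\'os and Singhi \cite{MM,MS}.

\begin{conjecture}\label{conj}
For $n\ge4k$, the complete $k$-uniform hypergraph on $n$ vertices has the MMS property.
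\end{conjecture}

Alon, Huang and Sudakov \cite{AHS} proved this for $n\ge33k^2$, Chowdhury, Sarkis and Shahriari \cite{CSS} for $n\ge 8k^2$, and Pokrovskiy \cite{P} for $n\ge10^{46}k$. Very recently it was proved in full by Fan and Chen \cite{FC}, by Iarovikova, Kupavskii and Tian \cite{IKT}, and by Wen and Lv \cite{WL}, who also lowered the constant $4$ slightly for large $k$.

Much less is known about the general question of which hypergraphs have the MMS property \cite{HS,P}. The main general result is due to Huang and Sudakov \cite{HS}: equal codegrees suffice when $n>10k^3$. They deduced the vector space analogue of Conjecture \ref{conj}, and gave examples showing that their theorem needs a cubic bound. Further classes are treated in \cite{D,IM}. Thus regularity on pairs gives a cubic threshold, and regularity on $k$-sets gives a linear one. In this paper we describe what happens in between.

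For $1\le t\le k$, a \emph{$t$-design}, or design of \emph{strength} $t$, is a nonempty $k$-uniform hypergraph in which all $t$-sets of vertices lie in the same number of edges. As is usual for designs, edges may be repeated, and they are counted with multiplicity. Our main theorem finds the strength which forces the MMS property in the entire range of Conjecture \ref{conj}.

\begin{theorem}\label{main}
There is an absolute constant $C$ for which the following holds. Let $n\ge4k$ and $\tau=n-\sqrt{n^2-4k^2}$.
\begin{enumerate}[(i)]
\item If $t\ge\tau+C\sqrt\tau+3$,\ then every $k$-uniform $t$-design $H$ on $n$ vertices has the MMS property. Moreover, if a weighting with nonnegative sum has exactly $\delta(H)$ nonnegative edges, then they form a star.
\item If $1\le t\le\tau-15\sqrt\tau$, then some $k$-uniform $t$-design on $n$ vertices does not have the MMS property.
\end{enumerate}
\end{theorem}

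We have $2k^2/n\le\tau\le2.15k^2/n$. So for large $k$, Conjecture \ref{conj} remains true when the complete hypergraph is replaced by any design of strength at least $0.54k$. At the other end, part (i) covers all $4$-designs once $n/k^2$ is a large constant. This leaves strength three, which turns out to have an exponent of its own.

\begin{theorem}\label{three}
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that the conclusion of Theorem \ref{main}(i) holds for every $k$-uniform $3$-design on $n\ge Ck^{11/5}$ vertices.
\item For all large $k$, some $k$-uniform $3$-design on $\lfloor k^{11/5}/10\rfloor$ vertices does not have the MMS property.
\end{enumerate}
\end{theorem}

Let $N(k,t)$ be the least $N$ such that every $k$-uniform $t$-design on at least $N$ vertices has the MMS property. For $k\ge2$ the complete hypergraph on $2k+1$ vertices fails it (take two weights $1-2k$ and all other weights $2$), so $N(k,t)>2k$. Together with the two theorems, this gives the order of $N(k,t)$ for every strength above two.

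\begin{corollary}
We have $N(k,3)=\Theta(k^{11/5})$, and $N(k,t)=\Theta(k^2/t)$ uniformly for $4\le t\le k$. If $t\to\infty$ and $t=o(k)$, then $N(k,t)=(2+o(1))k^2/t$.
\end{corollary}

Huang and Sudakov \cite[Section 5]{HS} also considered weights on $s$-sets, the weight of an edge being the sum over its $s$-subsets. They stated that the edges through a fixed $s$-set are optimal for large $n$ in designs of strength at least $2s$, and asked whether this condition on the strength can be removed. For designs in our sense it cannot.

\begin{proposition}\label{pairs}
For every large $n$ divisible by $4$ there are a $6$-uniform $3$-design on $n$ vertices and a weighting of the pairs of vertices with sum zero, for which the number of nonnegative edges is less than the number of edges through a pair.
\end{proposition}

To prove Theorem \ref{main}(i) we first show that a weighting with few nonnegative edges is close to a star. Bounded strength is enough for this. We then trade each negative edge of the star for nonnegative edges disjoint from it. Counting disjoint pairs goes back to \cite{MM} and is central in \cite{IKT,WL}; fourth moments are used in \cite{WL}. The new difficulty is that the edges of a design which avoid a given edge need not form a design, and may be an exponentially small part of it. We control them with a polynomial of degree about $\tau$. This step is related to bounds on the covering radius of designs \cite{FL} and to work on limited independence \cite{BGP,PYY}. When $n/k$ exceeds a large constant, the proof uses no earlier result on the MMS problem. To reach $n\ge4k$ we use inequalities from \cite{IKT}, so we do not obtain an independent proof of Conjecture \ref{conj}.

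Section \ref{sec:main} proves Theorem \ref{three}(i), and Theorem \ref{main}(i) for large $n/k$. Section \ref{sec:full} extends the latter to $n\ge4k$. The constructions are in Section \ref{sec:tight}, and we end with some open problems.

\section{Designs and MMS property}\label{sec:main}

Throughout, $V=[n]$, $n\ge4k$, $k\ge3$ and $p=k/n$. The design $H$ is regular of degree $d=p|H|$. Let $B$ be a uniformly random edge of $H$ and $K$ a uniformly random $k$-set. If $H$ has strength $t$, then a polynomial of degree at most $t$ in the indicators $\one_{v\in B}$ has the same expectation for $B$ as for $K$. We use this constantly.

A vector is \emph{balanced} if its coordinates sum to zero. To \emph{centre} a vector on a set $R$ is to restrict it to $R$, subtract its mean on $R$, and extend it by zero. This does not increase the Euclidean norm $\|\cdot\|$. We write $y(S)=\sum_{v\in S}y_v$, and $X,Y,Z,U$ for $x(B),y(B),z(B),u(B)$. Implied constants are absolute.

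Centring a weighting with nonnegative sum creates no new nonnegative edge. It therefore suffices to take a balanced $x\ne0$ with at most $d$ nonnegative edges, say with largest coordinate $x_1$, and to show that
\[
\mathcal N=\{A\in H:\ 1\in A,\ x(A)<0\}
\]
is empty.

We need some standard moments. Let $S$ be a uniformly random $\ell$-subset of an $N$-set, where $\ell\le k$ and $N\ge n/2$, and let $y,u$ be balanced vectors on this set. Then
\begin{gather}
\E\, y(S)u(S)=\frac{\ell(N-\ell)}{N(N-1)}\langle y,u\rangle,\qquad
\E\, y(S)u(S)^2=\frac{\ell(N-\ell)(N-2\ell)}{N(N-1)(N-2)}\sum_v y_vu_v^2,\label{mom1}\\
\E\,\one_{v\in S}\,y(S)^2=O\big(py_v^2+p^2\|y\|^2\big),\qquad
\E\, y(S)^4=O\big(p\|y\|_\infty^2\|y\|^2+p^2\|y\|^4\big).\label{mom2}
\end{gather}
The identities follow by expanding, and they imply the first estimate. The second estimate follows by comparison with sampling with replacement \cite{H63}.

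\subsection{Finding a heavy vertex}

\begin{lemma}\label{fourth}
Let $H$ be a $4$-design and $\xi=p$, or let $H$ be a $3$-design with $n\ge k^2$ and $\xi=k/\sqrt n$. Then every balanced $y$ with $\|y\|\le1$ satisfies $\E Y^4=O(p\|y\|_\infty^2+p\xi)$.
\end{lemma}
\begin{proof}
The first case is \eqref{mom2}. In the second, $pk=\xi^2$. Let $T=\{v:y_v^2>\xi/k\}$, so that $p|T|\le\xi$. Put $Y_1=y(B\cap T)$, $Y_2=y(B\setminus T)$ and $N=|B\cap T|$. Using Cauchy--Schwarz when $N\ge2$, we have
\[
Y_1^4\le\sum_{v\in B\cap T}y_v^2\big(\|y\|_\infty^2+4(N-1)^2\big).
\]
For $v\in T$ we have $\E\,\one_{v\in B}(N-1)^2\le p(\xi+\xi^2)$, which gives the required bound on $\E Y_1^4$.

Next, $(\E Y_2)^2=p^2y(T)^2\le p^2|T|\le p$. Applying \eqref{mom2} to $Y_2-\E Y_2$, we get $\E\,\one_{v\in B}Y_2^2=O(p\xi/k+p^2)=O(p\xi/k)$ for $v\notin T$. Since $Y_2^2\le k\sum_{v\in B\setminus T}y_v^2$, it follows that $\E Y_2^4=O(p\xi)$.
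\end{proof}

\begin{lemma}\label{heavy}
There are constants $\theta,\xi_0>0$ with the following property. In the setting of Lemma \ref{fourth}, let $\xi\le\xi_0$, and let $x$ be a balanced unit vector with $\PP(X\ge0)\le p$. Let $z$ be $x$ centred on $V\setminus\{1\}$. Then $z(A)\le-\theta/2$ for all $A\in\mathcal N$, and $|\mathcal N|=O(pd)$.
\end{lemma}
\begin{proof}
We have $\E X^2\ge3p/4$ and $\E X^4=O(p)$. By H\"older's inequality,
\[
2\E X_+=\E|X|\ge(\E X^2)^{3/2}(\E X^4)^{-1/2}=\Omega(p).
\]
Suppose that $x_1\le\theta$. Raise all coordinates below $-\theta$ to $-\theta$, which adds at most $1/\theta$ to the sum, and centre the result. We obtain $y$ with $\|y\|\le1$, $\|y\|_\infty\le2\theta$ and $X\le Y+p/\theta$. Therefore
\[
\E X_+\le p^{3/4}(\E Y^4)^{1/4}+p^2/\theta=O\big(p(\theta^2+\xi)^{1/4}+p\xi/\theta\big).
\]
This is a contradiction if $\theta$ and then $\xi_0$ are small. So $x_1>\theta$. Every $k$-set $A$ containing $1$ satisfies
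\begin{equation}\label{link}
x(A)=z(A)+\frac{n-k}{n-1}\,x_1,
\end{equation}
which gives the first assertion. The second follows from it, as $\E\,\one_{1\in B}Z^2=O(p^2)$ by \eqref{mom2}.
\end{proof}

\subsection{Edges avoiding a given edge}\label{sec:avoid}

For a fixed $k$-set $A$, the size $j=|K\cap A|$ has distribution $\pi(j)=\binom kj\binom{n-k}{k-j}/\binom nk$. Put $a_j=(k-j)^2$ and $b_j=j(n-2k+j)$, so that $\pi(j)b_j=\pi(j-1)a_{j-1}$. On functions of $j$, the Laplacian of the Johnson graph is the operator
\[
Lf(j)=a_j\big(f(j)-f(j+1)\big)+b_j\big(f(j)-f(j-1)\big),
\]
which is self-adjoint in $L^2(\pi)$. With $\mu_i=i(n+1-i)$, a direct computation gives $L\binom jl=\mu_l\binom jl-(k-l+1)^2\binom j{l-1}$. Hence the eigenvalues of $L$ are $\mu_0<\dots<\mu_k$, and its eigenfunctions are the Hahn polynomials
\begin{equation}\label{hahn}
Q_i(j)=\sum_{l=0}^i(-1)^l\binom jl\prod_{r=0}^{l-1}\frac{\mu_i-\mu_r}{(k-r)^2}.
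\end{equation}
The parameter $\tau$ enters because $m(n-m)$ equals $k^2$ at $m=\tau/2$. We note that this function of $m$ has slope at least $n/2$ on $[0,k]$.

\begin{lemma}\label{poly}
For every $\eta>0$ there is a polynomial $g$ of degree $m$, with $2m\le\tau+3\sqrt{\tau/\eta}$, such that
\begin{equation}\label{g}
g(0)=1\qquad\text{and}\qquad\sum_j\pi(j)\,j\,g(j)^2\le\eta\,\pi(0).
\end{equation}
\end{lemma}
\begin{proof}
We work in $L^2(\pi)$ with the orthonormal basis $q_i=Q_i/\|Q_i\|$. The indicator of $j=0$ is $e=\sum\alpha_iq_i$, where $\alpha_i=\pi(0)q_i(0)>0$. Multiplication by $j$ has a symmetric tridiagonal matrix $J$. Its entries $J_{i,i+1}$ are negative, since the leading coefficients of the $q_i$ alternate in sign. As $Je=0$, every function $f=\sum c_i\alpha_iq_i$ satisfies
\[
\langle f,Jf\rangle=\sum_{i<k}|J_{i,i+1}|\,\alpha_i\alpha_{i+1}(c_i-c_{i+1})^2.
\]
For $c_i=\mu_i$ we have $f=Le$, and this quantity is $\pi(1)b_1^2=\pi(0)a_0b_1\le\pi(0)k^2n$.

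Now let $\kappa=k\sqrt{n/\eta}$ and take $c_i=\big(1+(k^2-\mu_i)/\kappa\big)_+$. Since $|c_i-c_{i+1}|\le|\mu_i-\mu_{i+1}|/\kappa$, we get $\langle f,Jf\rangle\le\eta\pi(0)$. Also $\sum\alpha_i^2=\pi(0)$ and $\sum\mu_i\alpha_i^2=\langle Le,e\rangle=k^2\pi(0)$, so $f(0)=\sum c_i\alpha_i^2/\pi(0)\ge1$. Thus $g=f/f(0)$ satisfies \eqref{g}. Its degree $m$ has $m(n-m)<k^2+\kappa$, and so $2m\le\tau+4\kappa/n\le\tau+3\sqrt{\tau/\eta}$.
\end{proof}

We fix a small absolute constant $\eta$, determined in the next proof, and the corresponding $g$ and $m$. If $C$ is large, the hypothesis of Theorem \ref{main}(i) gives $t\ge2m+4$.

\begin{lemma}\label{avoid}
Let $A$ be a $k$-set, let $y$ be a balanced vector on $V\setminus A$, and let $\alpha=\PP(B\cap A=\emptyset,\ Y\ge0)$.
\begin{enumerate}[(a)]
\item If $H$ has strength $2m+4$, then $\alpha=\Omega(p\,\pi(0))$.
\item If $H$ has strength $3$ and $n\ge Ck^{11/5}$ with $C$ large, then $\alpha=\Omega(pk^{-4/5})$.
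\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $y\ne0$. Put $j=|B\cap A|$ and $\lambda=\E j=k^2/n$, and let $G$ be the event $j=0$. In case (b), $\lambda$ is small and $\pi(0)\ge1-\lambda$, so \eqref{g} holds for $g=1$, and we use this polynomial, with $m=0$. In both cases $H$ has strength $2m+3$, and $W=g(j)^2$ satisfies $0\le W-\one_G\le\min(W,jW)$.

We first split $y$ into a sparse part and a spread part. If $y$ has at most $1/p$ nonzero coordinates, let $s=0$ and $u^\circ=\operatorname{sgn}y$. Otherwise let $u^\circ$ be $y/s$ truncated to $[-1,1]$, with $s>0$ chosen so that $p\|u^\circ\|^2=1$. In either case $p\langle y,u^\circ\rangle=p\|y-su^\circ\|_1+s$, and we scale $y$ and $s$ to make this equal to $1$. Centre $u^\circ$ and $y-su^\circ$ on $V\setminus A$ to obtain $u$ and $y'$. Then
\[
y=y'+su,\quad s\le1,\quad\langle y,u\rangle=1/p,\quad\|u\|_\infty\le2,\quad\|u\|^2\le1/p,\quad\|y'\|_1\le2/p.
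\]
In particular $\|y\|\le3/p$, and $|Y|\le\Lambda+|U|$ for $\Lambda=\sum_{v\in B}|y'_v|$.

In the complete hypergraph, conditionally on any value of $j$, \eqref{mom1} and \eqref{mom2} show that $\Lambda$, $U^2$, $\Lambda U^2$ and $U^4$ have mean $O(1)$, and that $Y^2$ has mean $O(1/p)$. Further, $Y$ has mean zero, and $YU$ has a nonnegative mean which is at least $8/9$ for $j=0$. By \eqref{g} and the strength of $H$, we conclude that in $H$
\begin{gather*}
\E\,YW=0,\qquad \E\,YUW\ge\tfrac89\pi(0),\qquad \E\,Y^2W=O(\pi(0)/p),\\
\E\,\Lambda U^2W=O(\pi(0)),\qquad \E\,(1+\Lambda+U^2)jW=O(\eta\pi(0)).
\end{gather*}
By Cauchy--Schwarz, $\E\,|YU|(W-\one_G)\le(\E\Lambda U^2W\cdot\E\Lambda jW)^{1/2}+\E U^2jW=O(\sqrt\eta\,\pi(0))$. So $\E\,YU\one_G\ge\pi(0)/2$ if $\eta$ is small. Define
\[
\Gamma=\E\big[|Y|U^2\one_G\big]/\pi(0),\qquad\varepsilon=\big|\E\,Y\one_G\big|/\pi(0).
\]
Then $\E|Y|\one_G\ge\pi(0)/(4\Gamma)$ by Cauchy--Schwarz. If $\varepsilon\Gamma\le1/8$, it follows that $\E Y_+\one_G\ge\pi(0)/(16\Gamma)$, and hence
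\begin{equation}\label{alpha}
\alpha\ge(\E Y_+\one_G)^2/\E Y^2W=\Omega\big(p\,\pi(0)/\Gamma^2\big).
\end{equation}

In case (a) we also have $\E U^4W=O(\pi(0))$, so $\Gamma=O(1)$. Moreover $\varepsilon\pi(0)\le\E|Y|jW=O(\eta\pi(0))$. For small $\eta$, \eqref{alpha} proves (a).

In case (b) we may assume $\alpha\le k^{-7/5}$. Since $\E\,Y(j-1)(j-2)=0$, we have
\[
2\,|\E\,Y\one_G|\le\E\,|Y|(j-1)(j-2)\one_{j\ge3}\le\E\,\Lambda j(j-1)+\big(\E\,U^2j\cdot\E\,j(j-1)(j-2)\big)^{1/2}=O(\lambda^2).
\]
Thus $\varepsilon=O(C^{-2}k^{-2/5})$. Next, $\E U^4\le k\sum_vu_v^2\,\E\,\one_{v\in B}U^2=O(k)$. Considering separately the events $j\ge1$ and $G\cap\{Y\ge0\}$, we get
\[
\E\,Y_+U^2\le\E\,\Lambda U^2+(\E U^4\cdot\E U^2j)^{1/2}+\alpha^{1/4}(\E U^4)^{3/4}=O\big(1+\sqrt{k\lambda}+\alpha^{1/4}k^{3/4}\big)=O(k^{2/5}).
\]
As $\E\,YU^2=O(1)$ by \eqref{mom1}, and $|Y|=2Y_+-Y$, this gives $\Gamma=O(k^{2/5})$. So $\varepsilon\Gamma\le1/8$ for large $C$, and \eqref{alpha} proves (b).
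\end{proof}

\noindent\textbf{Proof of Theorem \ref{three}(i).}
By Lemma \ref{heavy}, $|\mathcal N|=O(pd)$. Suppose $A\in\mathcal N$. Then $x$ has positive sum on $V\setminus A$. Lemma \ref{avoid}(b), applied to $x$ centred on $V\setminus A$, gives $\Omega(k^{-4/5}d)$ nonnegative edges avoiding $1$. Since $p\le k^{-6/5}/C$, this is more than $|\mathcal N|$. So there are more than $d$ nonnegative edges, a contradiction. \qed

\subsection{Counting disjoint pairs}

When $\pi(0)$ is small, a single negative edge does not supply enough nonnegative edges, and we have to use many of them at once.

\begin{lemma}\label{count}
There is a constant $M$ with the following property. Let $H$ have strength $2m+4$, let $x$ be balanced and let $\mathcal N\ne\emptyset$. Suppose that $z$ is a balanced vector on $V\setminus\{1\}$ with $\|z\|\le1$, and that $z(A)\le-M\sqrt p$ for at least half of the edges $A\in\mathcal N$. Then $H$ has more than $d$ nonnegative edges.
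\end{lemma}
\begin{proof}
Let $\rho=k/(n-k)\le1/3$. Call a pair $(A,A')$ of disjoint edges \emph{good} if
\[
A\in\mathcal N,\qquad z(A)\le-M\sqrt p,\qquad x(A')\ge0,\qquad 2\rho\,z(A')\le|z(A)|.
\]
Fix $A$ satisfying the first two conditions. By Lemma \ref{avoid}(a), it is disjoint from $\Omega(d\pi(0))$ nonnegative edges $A'$. Let $y$ be $z$ centred on $V\setminus A$. Then $y(A')=z(A')-\rho|z(A)|$, so the last condition can fail only if
\[
y(A')>\Big(\frac1{2\rho}-\rho\Big)M\sqrt p\ge\frac M{4\sqrt p}\ge\frac M2.
\]
Since $\E\,Y^2g(|B\cap A|)^2=O(p\pi(0))$, this happens for $O(d\pi(0)/M^2)$ edges disjoint from $A$. Thus for large $M$, the edge $A$ lies in $\Omega(d\pi(0))$ good pairs.

Now fix an edge $A'$ avoiding $1$, and let $y$ be $z$ centred on $V\setminus(A'\cup\{1\})$. If $(A,A')$ is good, then
\[
y(A)=z(A)+\frac{k-1}{n-k-1}\,z(A')\le-\frac{|z(A)|}2\le-\frac{M\sqrt p}2.
\]
By \eqref{mom2} and \eqref{g}, $\E\,\one_{1\in B}Y^2g(|B\cap A'|)^2=O(p^2\pi(0))$. So $A'$ lies in $O(d\pi(0)/M^2)$ good pairs. Comparing the two counts gives $\Omega(M^2|\mathcal N|)$ nonnegative edges avoiding $1$, which is more than $|\mathcal N|$ for large $M$.
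\end{proof}

Lemmas \ref{heavy} and \ref{count} prove Theorem \ref{main}(i) for $p\le p_0:=\min\{\xi_0,\theta^2/(4M^2)\}$.

\section{The range $n\ge4k$}\label{sec:full}

Suppose that Theorem \ref{main}(i) fails for every $C$. Then there is a sequence of counterexamples with $p>p_0$ and $C\to\infty$. Since $\tau\ge2p_0$, their strength $t$ tends to infinity, and so does $n$. We may assume that $p$ converges. The three lemmas of this section concern arbitrary sequences in which $n\to\infty$, $p\le1/4$ and $p$ has a positive limit.

We start with a stability version of Conjecture \ref{conj}. It comes from following the argument of Iarovikova, Kupavskii and Tian \cite{IKT} in the limit, and we quote two of their results. First \cite[Theorems 4 and 5]{IKT}, for $N\ge3\ell$ and any $N$ weights with nonnegative sum,
\begin{equation}\label{ikt0}
\text{the proportion of nonnegative $\ell$-sets is at least }\frac{16}{21}\cdot\frac{\ell}{N}.
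\end{equation}
Second, let $x\neq0$ be balanced with largest coordinate $x_1$. Here and in the next lemma write $X=x(K)$, and scale so that $\E X_+=\E X_-=1$. Put
\[
a=\E\,X\one_{1\in K}=\frac{k(n-k)}{n(n-1)}x_1\in(0,1],\qquad b=\E(X_-\mid1\in K),\qquad\beta=\PP(X<0\mid1\in K),
\]
and $a'=\max(a,1/3)$. Then
\begin{gather}
b\le1-a\beta/p+o(1),\qquad p(1-p)\,\E X_-^2\le a+2(1-p)ab+b^2+o(1),\label{ikt1}\\
\E X_+^2\le\big(\PP(X\ge0)+o(1)\big)\,\E X^2+a'/p.\label{ikt2}
\end{gather}
Here \eqref{ikt1} is \cite[Lemma 10]{IKT}. Inequality \eqref{ikt2} is \cite[Lemma 9]{IKT}, which states that $\E X_+^2\le(\PP(X\ge0)+1/h)\E X^2+h/(n-1)$ if all weights lie in $[-h/k,h/(n-k)]$. We may take $h=n(n-1)a'/k$, because $-1\le\E\,X\one_{v\in K}\le a$ for every $v$.

\begin{lemma}\label{stable}
If $\PP(x(K)\ge0)\le p+o(1)$, then $\beta\to0$.
\end{lemma}
\begin{proof}
For a $k$-subset $S$ of $V\setminus\{1\}$, let $f(S)$ be the proportion of $v\in S$ with $x(S)-x_v+x_1<0$, and let $f'(S)$ be the indicator of $x(S)\ge0$. Under the uniform measure, $f$ has mean $\beta$ and $ff'=0$. Let $\gamma$ be the mean of $f'$ and $\rho=k/(n-k)$. The hypothesis says that $\gamma\le\rho\beta+o(1)$. Suppose the lemma is false. We pass to a subsequence and replace all bounded quantities by their limits, with $\beta>0$.

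Let $\mathcal K$ be the operator which averages over disjoint $k$-subsets of $V\setminus\{1\}$. Then $\langle f,\mathcal Kf'\rangle$ is the probability that a random $k$-set through $1$ is negative and a random $k$-set disjoint from it is nonnegative. By \eqref{ikt0} this is at least $\frac{16}{21}\rho\beta$. The nontrivial eigenvalues of $\mathcal K$ are $(-1)^i\binom ki/\binom{n-k-1}i$ for $1\le i\le k$, and in the limit they lie in $[-\rho,\rho^2]$. Since $ff'=0$, we may add $\rho(1-\rho)/2$ times the identity to $\mathcal K$, and we obtain
\[
\frac{16}{21}\rho\beta\le\Big(1+\frac{\rho(1-\rho)}2\Big)\beta\gamma+\frac{\rho(1+\rho)}2\sqrt{\beta(1-\beta)\gamma(1-\gamma)}.
\]
Replace $\gamma$ by its upper bound $\rho\beta$ and divide by $\rho\beta$. The right side is then increasing in $\rho\le1/3$, so
\[
\frac{16}{21}\le\frac{10}9\beta+\frac29\sqrt{(1-\beta)(3-\beta)}\le\frac{10}9\beta+\frac29\Big(1-\beta+\frac{3-\beta}4\Big)=\frac7{18}+\frac56\beta.
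\]
Hence $\beta>4/9$. Now \eqref{ikt1} gives $a<9/16$ and $b\le1-16a/9$, and therefore
\[
p\,\E X_-^2\le\frac43(a+2ab+b^2)\le\frac43\Big(1-\frac59a-\frac{32}{81}a^2\Big).
\]
On the other hand $\E X_+^2\ge1/p$ by Cauchy--Schwarz, so \eqref{ikt2} gives $p\,\E X_-^2\ge(1-p-a')/p\ge3-4a'$. If $a\le1/3$, this lower bound is $5/3>4/3$. If $a>1/3$, it exceeds the upper bound by $\frac{128}{243}(\frac9{16}-a)(\frac{45}8-a)>0$. Both cases are contradictory.
\end{proof}

The next two lemmas share a decomposition. Given a balanced $y$ and a fixed integer $h$, choose a set $R$ of $n-h$ vertices on which $y$ has the least variance, and let $\bar y$ be its mean there. Put $T=V\setminus R$, let $z$ be $y$ centred on $R$, and let $w_v=y_v-\bar y$ for $v\in T$. Exchanging a vertex of $T$ with one of $R$ shows that $\omega:=\min_{v\in T}|w_v|\ge\|z\|_\infty$. Every $k$-set $S$ satisfies
\[
y(S)=z(S)+\Phi(S\cap T),\qquad\text{where}\quad\Phi(I)=w(I)-p\,w(T).
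\]
Suppose that $t\to\infty$. Then $B\cap T$ and $K\cap T$ have the same distribution, in which the $h$ indicators are asymptotically independent with mean $p$. Conditionally on $B\cap T$, the set $B\cap R$ is a random edge of a $(t-h)$-design. Moreover:

\begin{quote}
$(*)$ For every $\varepsilon>0$ there is $\delta>0$, independent of $h$, such that for large $n$ the following holds. If $z\ne0$ and $\omega\le\delta\|z\|$, then conditionally on $B\cap T$, the distribution function of $z(B)/(\sqrt{p(1-p)}\,\|z\|)$ is uniformly within $\varepsilon$ of the standard normal one. The same holds for $K$.
\end{quote}

\noindent Indeed, as $\|z\|_\infty/\|z\|\to0$, every moment of this variable for uniformly random subsets tends to the normal moment \cite{H51}. Designs of growing strength eventually share each of these moments, so the method of moments applies.

The following is a version for designs of the theorem of Diakonikolas, Gopalan, Jaiswal, Servedio and Viola \cite{DGJSV} that bounded independence fools halfspaces.

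\begin{lemma}\label{fool}
If $t\to\infty$ and $y$ is balanced, then $\PP(y(B)\ge0)-\PP(y(K)\ge0)\to0$.
\end{lemma}
\begin{proof}
Fix $\varepsilon$, take $\delta$ from $(*)$, and let $h$ be large. If $z=0$ the probabilities are equal. Otherwise, if $\omega\le\delta\|z\|$, they differ by at most $2\varepsilon$. So assume $\omega>\delta\|z\|>0$. For both $B$ and $K$, Chebyshev's inequality shows that $|z(\cdot)|>\|z\|/\sqrt\varepsilon$ has probability at most $\varepsilon$. By the Kolmogorov--Rogozin inequality \cite{R}, $\Phi$ falls in any interval of length $\omega$ with probability $O(1/\sqrt{ph})+o(1)$. Thus $\PP(|\Phi|\le\|z\|/\sqrt\varepsilon)\le\varepsilon$ if $h$ is large in terms of $\varepsilon$, $\delta$ and the limit of $p$. Then both probabilities are within $2\varepsilon$ of $\PP(\Phi\ge0)$.
\end{proof}

\begin{lemma}\label{cover}
Let $y$ be balanced and $r=r(n)$ be such that $\PP(y(K)<r)\to0$. Fix $M>0$. For large $n$ there are balanced vectors $z^1,z^2$ of norm at most $1$ such that every $k$-set $S$ with $y(S)<r$ has $z^1(S)\le-M$ or $z^2(S)\le-M$.
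\end{lemma}
\begin{proof}
Take $\delta$ from $(*)$ for an $\varepsilon$ which is small in terms of $M$ and the limit of $p$. Then fix $h$ with $\delta ph/2\ge M$ and $p\sqrt h/2\ge M$. Put $s=M\|z\|$ if $\omega\le\delta\|z\|$, and $s=0$ otherwise. Let $I=\{v\in T:w_v<0\}$. By $(*)$ in the first case and \eqref{ikt0} in the second, the event that $K\cap T=I$ and $z(K)\le-s$ has probability bounded away from zero. (For $z=0$ this is clear.) Hence $\Phi(I)-s\ge r$ for large $n$.

Let $y(S)<r$ and $D=|(S\cap T)\triangle I|$. Since $\Phi(S\cap T)\ge\Phi(I)+\omega D$, we have $z(S)<-s-\omega D$. If $D\ge ph/2$, this gives $z(S)<-M\|z\|$. Such sets, if any exist, are covered by $z^1=z/\|z\|$.

For the other sets, take the vector equal to $-1$ on $I$, to $1$ on $T\setminus I$ and to $0$ elsewhere, and let $\sigma$ be its centred version. Then $\|\sigma\|\le\sqrt h$, and for $D<ph/2$ we have
\[
\sigma(S)=D-(1-p)|I|-p(h-|I|)\le-ph/2.
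\]
So we can take $z^2=\sigma/\sqrt h$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(i).}
In our sequence of counterexamples, $\PP(x(B)\ge0)\le p$ and $\mathcal N\ne\emptyset$. By Lemmas \ref{fool} and \ref{stable}, the proportion of negative sets among all $k$-sets through $1$ tends to zero. In view of \eqref{link}, we can apply Lemma \ref{cover} to the $(k-1)$-subsets of $V\setminus\{1\}$, with $M$ from Lemma \ref{count}. One of the two resulting vectors is at most $-M$ on at least half of $\mathcal N$. Lemma \ref{count} now gives more than $d$ nonnegative edges, a contradiction. \qed

\section{The tightness of Theorems \ref{main} and \ref{three}}\label{sec:tight}

We shall construct probability distributions on $k$-sets which cover all $t$-sets equally often. These conditions are linear with rational coefficients. So there is also a rational solution with the same support, and clearing denominators gives a $t$-design. The first two constructions rely on the same obstruction.

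\begin{lemma}\label{obstruction}
Let $H$ be a design with an edge $A$. Suppose there is a balanced vector $z$ on $V\setminus A$ such that $z(A')<0$ for all edges $A'$ disjoint from $A$. Then $H$ does not have the MMS property.
\end{lemma}
\begin{proof}
Give one vertex $v\in A$ weight $k-1-\varepsilon^2$, the rest of $A$ weight $-1$, and each $u\notin A$ weight $\varepsilon z_u+\varepsilon^2/(n-k)$. The sum is zero. For small $\varepsilon>0$, all edges avoiding $v$ are negative, and so is $A$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(ii).}
We find a design in which one edge $A$ meets all the others. Let $m=\lfloor t/2\rfloor$. It suffices to find a distribution with support $\{1,\dots,k\}$ whose first $2m+1$ moments agree with those of $\pi$. Indeed, we then choose $j$ from it, and take a uniformly random $k$-set meeting $A$ in $j$ vertices. The conditional probability of covering a given $t$-set is a polynomial in $j$ of degree at most $t$, so this gives a $t$-design.

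Thus we must show that the moment vector of $\pi$ is interior to the cyclic polytope with vertices $(j,j^2,\dots,j^{2m+1})$, $1\le j\le k$. (Compare \cite{PYY} for binomial moments.) By Gale's evenness condition \cite{Z}, every facet inequality is given by a polynomial $(k-j)g(j)g(j-1)$ or $(j-1)g(j)g(j-1)$, where $g$ has degree $m$ and integer roots. A polynomial of the first kind is nonnegative and not identically zero on $\{0,\dots,k\}$, so it has positive mean. It remains to prove that
\begin{equation}\label{facet}
\sum_{j=0}^k\pi(j)(j-1)g(j)g(j-1)>0.
\end{equation}

We use the notation $L,a_j,b_j,\mu_i,Q_i$ of Section \ref{sec:avoid} with $n+1$ in place of $n$, but keep $\pi$ unchanged. Now $L$ is self-adjoint for the weight $\pi'(j)=\pi(j)/(n+1-2k+j)$, and
\[
j\pi(j)=\pi'(j)b_j=\pi'(j-1)a_{j-1}.
\]
Since $m\le\tau/2-7.5\sqrt\tau$, we have $\kappa:=k^2-\mu_m\ge3.75n\sqrt\tau-2m\ge4k\sqrt n$. Scale $g$ to have norm $1$ in $L^2(\pi')$. Then $\langle g,Lg\rangle\le\mu_m$. As $n\ge4k$, we also have $a_j+b_j=k^2+j(n+1-4k)+2j^2\ge k^2$. Therefore
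\[
2\sum_j j\pi(j)g(j)g(j-1)=\sum_j\pi'(j)(a_j+b_j)g(j)^2-\langle g,Lg\rangle\ge\kappa.
\]
For $j\ge1$ we have $\pi(j)^2=\pi'(j)\pi'(j-1)a_{j-1}b_j/j^2\le k^2n\,\pi'(j)\pi'(j-1)$, and so
\[
\sum_{j\ge1}\pi(j)\,|g(j)g(j-1)|\le k\sqrt n.
\]
To bound the term $j=0$, note that $0\le\mu_i-\mu_r\le(k-r)^2-\kappa$ for $r<i\le m$. Every factor in the products in \eqref{hahn} is thus at most $1-\kappa/k^2$, which gives $0<Q_i(-1)\le(k^2/\kappa)Q_i(0)$ for $i\le m$. The orthonormal polynomials satisfy $\sum_iq_i(0)^2=1/\pi'(0)$. By Cauchy--Schwarz, $\pi'(0)g(-1)^2\le(k^2/\kappa)^2$. Since also $\pi'(0)g(0)^2\le1$, we get $\pi(0)|g(0)g(-1)|\le nk^2/\kappa\le k\sqrt n/4$.

Altogether the sum in \eqref{facet} is at least $\kappa/2-\frac54k\sqrt n>0$. Lemma \ref{obstruction} with $z=0$ completes the proof. \qed

\medskip
In a $3$-design with $n$ much larger than $k^2$, almost all edges avoid $A$. Even so, they can all be made to lean to one side.

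\medskip
\noindent\textbf{Proof of Theorem \ref{three}(ii).}
Let $k\to\infty$, $n=\lfloor k^{11/5}/10\rfloor$ and $\lambda=k^2/n\sim10k^{-1/5}$. Then $\pi(j)\sim\lambda^j/j!$ for $j\le3$. Fix a $k$-set $A$ and a set $T\subset V\setminus A$ with $h:=k|T|/(n-k)\sim k^{4/5}$. Let $z$ be the indicator of $T$ centred on $V\setminus A$. A $k$-set $S$ with $|S\cap A|=j$ has
\[
Z=z(S)=|S\cap T|-(k-j)h/k,
\]
where $|S\cap T|$ can be any of $0,\dots,k-j$. Call the resulting values of $Z$ \emph{admissible}. For uniformly random $S$, conditionally on any $j\le3$, the first three moments of $Z$ are $0$, $(1+o(1))h$ and $O(h)$.

We keep the distribution of $j$, and keep $S$ uniform given $(j,Z)$. We change only the conditional distribution of $Z$ for $j=0,1,2,3$, making $Z$ always negative for $j=0$. The set $A$ stays in the support, so Lemma \ref{obstruction} will apply. Let $\Delta_j^{(r)}$ be the change in $\E\,Z^r\one_{|S\cap A|=j}$. We obtain a $3$-design provided that
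\begin{equation}\label{system}
\sum_{j=0}^3j^{\,l}\Delta_j^{(r)}=0\qquad\text{for }1\le r\le3,\quad 0\le l\le3-r.
\end{equation}

We satisfy the equations with $r=1$ by prescribing $(\Delta_0^{(1)},\dots,\Delta_3^{(1)})=\pi(0)(-3,9,-9,3)$. The new conditional means are then
\[
m_0=-3,\qquad m_1\sim9/\lambda,\qquad m_2\sim-18/\lambda^2,\qquad m_3\sim18/\lambda^3.
\]
For $j=2,3$, let $Z$ take two consecutive admissible values with mean $m_j$. Then
\[
\Delta_2^{(2)}=o(\lambda h),\qquad\Delta_3^{(2)}\sim54/\lambda^3\sim0.0054\,\lambda h,\qquad\Delta_2^{(3)},\ \Delta_3^{(3)}=o(h^2).
\]
The two equations with $r=2$ now determine the conditional second moments $s_0$ and $s_1$ for $j=0,1$. They satisfy $s_0\sim h$ and $0.9h\le s_1\le h$.

For $j=0$, put mass $w\le3/(2h)$ at $-h$, and the rest on two consecutive admissible values so that the mean is $-3$. These two values lie in $(-5,0)$. The second moment is $wh^2+O(1)$ and is continuous in $w$, so it equals $s_0$ for some $w\sim1/h$. Then $\Delta_0^{(3)}\sim-h^2$.

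The last equation in \eqref{system} asks for a conditional third moment $(1+o(1))h^2/\lambda\sim hk/10$ when $j=1$. For $w\in\{0,2h/k^2\}$, put mass $w$ at an admissible value $k/2+O(1)$. To reach the moments $m_1$ and $s_1$, the remaining mass must have mean $o(\sqrt h)$ and variance between $h/3$ and $2h$. This is achieved on admissible values of size $O(\sqrt h)$, by mixing two distributions with that mean, one on consecutive values and one on two values far apart. The two choices of $w$ give third moments $o(hk)$ and $(1+o(1))hk/4$. A suitable mixture of them has the required third moment. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{pairs}.}
Split $V$ into equal parts $V_1,\dots,V_4$. For a $6$-set of type $(N_1,\dots,N_4)$, meaning that it has $N_i$ vertices in $V_i$, put $D=N_1-N_2$, $D'=N_3-N_4$ and $u=N_1+N_2-3$. Consider distributions invariant under permuting each part, swapping $V_1$ with $V_2$, and swapping $(V_1,V_2)$ with $(V_3,V_4)$. The invariant polynomials of degree at most $3$ are spanned by $1$ and the entries of
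\[
\big(u^2,\ D^2+D'^2,\ u(D^2-D'^2)\big).
\]
For a uniformly random $6$-set, the mean of this vector tends to $(3/2,6,3)$. The types $(3,3,0,0)$, $(2,2,2,0)$, $(3,1,1,1)$, $(4,0,1,1)$ give the affinely independent vectors $(9,0,0)$, $(1,4,-4)$, $(1,4,4)$, $(1,16,16)$. Their combination with coefficients $\frac1{16},\frac38,\frac38,\frac3{16}$ is $(3/2,6,3)$. So for large $n$ there is a $3$-design whose support consists of these four orbits. All its edges have $DD'=0$.

Choose distinct $a_0,a_1,a_2\in V_1$, $b_0,b_1,b_2\in V_2$, $c_1,c_2\in V_3$ and $e_1,e_2\in V_4$. Add to the design the signed sum of $6$-sets
\[
a_0b_0\,(a_1a_2+b_1b_2-a_1b_1-a_2b_2)(c_1c_2+e_1e_2-c_1e_1-c_2e_2).
\]
Each bracket has coefficient sum zero and covers each vertex zero times, so the degree of every triple is unchanged. The subtracted sets are edges. We thus have a $3$-design in which every edge with $DD'\ne0$ contains $\{a_0,b_0\}$, and one such edge has $DD'=-4$.

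The function $DD'$ is the edge weight of a weighting of pairs with sum zero. Add $1$ to the pair $\{a_0,b_0\}$ and subtract $1/\binom n2$ from every pair. Now every nonnegative edge contains $\{a_0,b_0\}$, and some edge containing this pair is negative. \qed

\section{Concluding Remarks}

The threshold $\tau$ governs only the exact statement. By Lemma \ref{heavy}, every $4$-design has at least $(1-O(k/n))\delta(H)$ nonnegative edges, whatever the size of $k^2/n$. By Lemma \ref{fool} and the truth of Conjecture \ref{conj}, it follows that for each $\varepsilon>0$ a strength depending only on $\varepsilon$ guarantees $(1-\varepsilon)\delta(H)$ nonnegative edges for all $n\ge4k$.

Our positive results cover designs with or without repeated edges, but the constructions of Section \ref{sec:tight} use repetitions. We do not know whether the same thresholds hold for simple designs. It would also be interesting to find the leading constant of $N(k,t)$ for fixed $t\ge3$.

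Finally, the hypothesis $n\ge4k$ is used in both halves of Theorem \ref{main}, for apparently unrelated reasons. In part (i) it comes from Conjecture \ref{conj}, and in part (ii) from the inequality $a_j+b_j\ge k^2$. Since the complete hypergraph keeps the MMS property somewhat below $4k$ \cite{WL}, one can ask for the critical strength in that range too.

\end{document}
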